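\documentclass[12pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\thesection}{\Roman{section}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Credible Public Good Provision Fails with a Third Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A planner deciding on a public good can raise an agent's tax by misrepresenting what the others have said. Akbarpour and Li showed that with two agents a suitable order of questions removes this temptation. They left open whether efficiency, strategy-proofness, and prior-free credibility remain compatible with more agents. We show that they do not. With three agents and a sufficiently fine grid of values, every efficient strategy-proof protocol, whatever its transfers, admits an undetectable deviation that preserves the decision, never loses revenue, and sometimes gains. With any larger number of agents, the same holds for every Groves mechanism, and no choice of transfers is credible under an independent prior with full support.
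\end{abstract}

Can a planner who likes tax revenue be trusted to run an efficient mechanism for a public good? The mechanisms of \citet{Clarke1971} and \citet{Groves1973} provide the good exactly when the agents' values cover its cost. They make truthful reporting dominant by charging each agent a price computed from the others' reports, so an agent who does not see those reports cannot check his bill. We show that, with three agents, no way of asking for the values and no choice of transfers removes the planner's incentive to overstate it.

The question comes from \citet{AkbarpourLi2020}. In their model, the planner talks to each agent privately and may depart from the announced protocol as long as no single agent can tell. The protocol is \emph{prior-free credible} if no such departure leaves her weakly better off at all value profiles and strictly better off at one. Their supplement applies this test to a public good. Sealed reports fail it, but for two agents they construct a dynamic protocol that is efficient, strategy-proof, and prior-free credible. They leave open whether the three properties are compatible with more than two agents.

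For an example, let the good cost \$300, and let three agents have values of up to \$200, measured in cents. At values $(\$160,\$100,\$80)$, the first agent's price is \$120, the amount by which the others fall short. Once he has reported \$160, the planner can bill him \$160 and blame a larger shortfall. With two agents, this can be prevented by an ascending auction in which one bids for provision and the other against it. To charge the winner more, the planner would have to offer him a higher price, and a refusal would bind her to the wrong decision. With three agents, two must bid on the same side. Each one's price falls as the other's value rises, so neither clock can safely advance until the other has stopped.

We prove that every protocol meets this obstacle. With three agents and a sufficiently fine grid, as in the example, no finite deterministic protocol is efficient, strategy-proof, and prior-free credible (Theorem~\ref{thm:three}). This answers the question in the negative. The theorem places no restriction on transfers, on the order of questions, or on what agents are told. The profitable deviation always takes the efficient decision, so it appeals to a planner who puts any positive weight on revenue.

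For four or more agents, we prove the same conclusion for all Groves transfers and for two broader classes of transfers. For arbitrary transfers, we rule out credibility under every independent prior with full support (Theorem~\ref{thm:many}). The Conclusion describes the transfer rules for which prior-free credibility with four or more agents remains undecided. Under Groves transfers, the planner's gain at some profile is within a squared logarithm of the number of possible prices (Proposition~\ref{prop:size}). The results also apply to auctions in which several local bidders compete with a global bidder (Corollary~\ref{cor:auction}).

The proof begins with strategy-proofness. While the decision is in doubt, each agent must be led through one fixed tree of questions, whatever the others have said. Only a final question separating two adjacent values can vary. Credibility then ties his transfer to the place in this tree at which the decision became known. Every tree has a short branch, so each agent has a switching point. When his price is above that point, his transfer without the good takes few values, and when it is below, his transfer with the good does. We choose profiles at which two of three agents are on the same side of their switching points. A counting argument shows that the planner cannot question either of them far enough to reach a decision.

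Other impossibility results for credibility restrict the format or add a requirement. \citet{AkbarpourLi2020} and \citet{BanchioSkrzypaczYang2025} rule out static mechanisms. \citet{GaneshZhang2025} show that the deferred-revelation auction is not credible beyond matroid constraints, and \citet{NakamuraOkamoto2026} rule out second-price protocols that keep low losing values private. Our results concern all extensive forms. Impossibility results for obvious strategy-proofness \citep{Li2017} have this scope too, but they can be proved on a few chosen types \citep{BadeGonczarowski2017,Ron2024}. That route is unavailable here, because a deviation that is profitable on a few types may lose revenue on the rest.

We use three earlier techniques. Lemma~\ref{lem:diverge} adapts to private messages an argument of \citet[Section~2.2]{DobzinskiRonVondrak2022}, which splices two executions into one opponent strategy. Lemma~\ref{lem:settled} is a version of the pay-as-bid principle of \citet[Theorem~5]{AkbarpourLi2020}. Lemma~\ref{lem:exceptional} adapts the deviation of \citet[Lemma~2]{NakamuraOkamoto2026}, in which the seller holds back one bidder's queries, finishes with the others, and then chooses what to tell him.

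\section{Decisions, Transfers, and Credibility}\label{sec:model}

A planner chooses whether to provide a public good ($y=1$) or not ($y=0$) to agents $N=\{1,\ldots,n\}$, where $n\ge3$. Agent $i$ has a private value $v_i\in V=\{0,\ldots,K\}$ and utility $v_iy-t_i$, where $t_i\in\mathbb R$ is his transfer to the planner. The cost is an integer $c$ with $1\le c\le nK$, and the efficient decision is
\[
y^*(v)=\mathbf 1\Bigl\{\sum_{i\in N}v_i\ge c\Bigr\}.
\]
We impose no participation or budget constraint.

\begin{definition}[Protocol]\label{def:protocol}
A \emph{protocol} consists of a finite tree and a truthful plan for each agent and value. Each nonterminal node names an agent and a query sent privately to him, and its outgoing edges are the answers the query allows. Each terminal node specifies $y$ and $t_1,\ldots,t_n$. An agent's \emph{history} at a node is the sequence of his own earlier queries and answers. A \emph{plan} selects an answer for every history and next query.
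\end{definition}

Queries are arbitrary messages and play the role of information sets. The definition therefore covers every finite extensive form with perfect recall and no chance moves, including sealed reports. A protocol is \emph{efficient} if truthful plans lead to $y^*(v)$ at every $v$. It is \emph{strategy-proof} if each truthful plan is optimal, for the corresponding value, against every profile of plans of the other agents. All protocols in the analysis below are efficient and strategy-proof, and $t_i(v)$ denotes the transfer under truthful plans.

Fix an agent $j$, and write $(x,e)$ for the profile at which he has value $x$ and the others have values $e\in V^{N\setminus\{j\}}$. The good is provided exactly when $x$ is at least his \emph{threshold}
\[
\tau(e)=c-\sum_{i\ne j}e_i .
\]
For fixed $e$, strategy-proofness makes his transfer depend on $x$ only through the decision. Denote it by $g_j(e)$ when $y=1$ and by $f_j(e)$ when $y=0$. If $1\le\tau(e)\le K$, both are defined, and the incentives of values $\tau(e)-1$ and $\tau(e)$ give
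\begin{equation}\label{eq:price}
\tau(e)-1\le g_j(e)-f_j(e)\le\tau(e).
\end{equation}
We call $g_j(e)-f_j(e)$ his \emph{price}. The number of thresholds in $\{1,\ldots,K\}$ that can occur is
\[
D=\min\{K,\ c,\ nK+1-c\}.
\]
If the range of values and an interior cost are fixed in money, $D$ grows without bound as the grid is refined.

Prices are \emph{strictly increasing} if, for each agent, a higher threshold always carries a higher price. Groves transfers, $t_j(x,e)=y^*(x,e)\tau(e)+h_j(e)$ with $h_j$ arbitrary, have this property. On an interval of values they are the only strategy-proof transfers \citep{Holmstrom1979}. On a grid, \eqref{eq:price} also allows two adjacent thresholds to share a price.

\subsection{Safe Deviations}

A \emph{deviation} is another deterministic procedure by which the planner sends private queries and then chooses $y$ and the transfers. Agents keep using their truthful plans. Each observes only his own history, the decision, and his own transfer. A deviation is \emph{safe} if, at every $v$, each agent $i$ observes what the protocol would show him at $(v_i,e)$ for some $e$, called an \emph{explanation}.

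The planner's payoff is $u_0(y,v)+\gamma\sum_it_i$, where $\gamma>0$ and $u_0$ is arbitrary. This includes the planner of Akbarpour and Li, who mainly wants the efficient decision and has a small taste for revenue.

\begin{definition}[Credibility]\label{def:credible}
A protocol is \emph{prior-free credible} if no safe deviation raises the planner's payoff at some profile while lowering it at none. It is \emph{credible under a prior} if no safe deviation raises her expected payoff.
\end{definition}

Call a deviation \emph{improving} if it is safe, always chooses $y^*(v)$, and never lowers total transfers. The \emph{gain} of a protocol is the largest increase in total transfers that an improving deviation achieves at any profile. A protocol that is prior-free credible, or credible under a prior with full support, has gain zero.

\subsection{Histories and Cells}

The \emph{cell} $C(\alpha)$ of a history $\alpha$ of agent $j$ is the set of values whose truthful plans give the answers in $\alpha$. The profiles that reach a node form the product of the agents' cells at that node. We assume that every node is reached by some profile and that every query splits its recipient's cell into at least two parts. The Appendix shows that this is without loss. In particular, an agent whose value has been identified receives no further query.

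A node is \emph{settled} if $y^*$ is constant on the profiles that reach it, and \emph{open} otherwise. The root is open, terminal nodes are settled, and every ancestor of an open node is open.

Let $E(\alpha)$ be the set of $e$ for which $j$'s final history at $(x,e)$ begins with $\alpha$, where $x\in C(\alpha)$. Let $E(\alpha,q)$ be the subset on which his next query is $q$. Neither set depends on the choice of $x$, since all values in $C(\alpha)$ generate the same path until $j$ is queried again after $\alpha$.

\section{A Third Agent Makes Overcharging Possible}\label{sec:main}

\begin{theorem}[Three agents]\label{thm:three}
Let $n=3$ and $D\ge18{,}000$. Every efficient strategy-proof protocol has positive gain. Hence no protocol is efficient, strategy-proof, and prior-free credible.
\end{theorem}

\begin{theorem}[Any number of agents]\label{thm:many}
Let $n\ge3$ and $D\ge18{,}000$, and consider an efficient strategy-proof protocol.
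\begin{enumerate}[label=(\roman*)]
\item If its prices are strictly increasing, and in particular if it uses Groves transfers, it has positive gain and is not prior-free credible.
\item The same holds if each $g_j$ is constant on $\{e:\tau(e)\le0\}$ and each $f_j$ is constant on $\{e:\tau(e)>K\}$.
\item Whatever its transfers, it is not credible under any independent prior with full support.
\end{enumerate}
\end{theorem}

The condition in (ii) says that an agent who cannot affect the decision pays an amount that depends only on the decision. It holds, for example, under ex post individual rationality with no subsidies. We have not optimized the constant $18{,}000$, but some lower bound on $D$ is needed.\footnote{If $D\le2$, one price $p$ satisfies \eqref{eq:price} at all thresholds. Sealed reports with $t_i=py$ are then efficient and strategy-proof, and they have gain zero.}

The proof has four steps. We first fix the questions an agent can be asked, then limit the transfers he can face, and then derive a bound on $D$. The second step sets aside one kind of query, which the last step excludes.

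\subsection{Strategy-Proofness Fixes the Questions}

If agent $j$'s queries depend on what agent $k$ says, then $j$ can condition his answers on it. Agent $k$ must be willing to tell the truth however $j$ does so.

\begin{lemma}[Diverging queries]\label{lem:diverge}
Let $\alpha$ be a history of $j$. Suppose $e\in E(\alpha,q)$ and $e'\notin E(\alpha,q)$ differ only in the value of agent $k$, and let $x,x'\in C(\alpha)$. With value $e_k$, agent $k$ weakly prefers the outcome at $(x,e)$ to the outcome at $(x',e')$. With value $e'_k$, he weakly prefers the latter. In particular, $t_k(x,e)=t_k(x',e')$ whenever the two decisions agree.
\end{lemma}

\begin{proof}
Agent $j$'s final history at $(x,e)$ begins with $\alpha$ followed by $q$, and his final history at $(x',e')$ does not. Both $x$ and $x'$ give the answers in $\alpha$. The first difference between these histories is therefore a different query or the end of the second history, and never a different answer to the same query. Hence a single plan for $j$ gives the answers in both. Let $j$ use this plan, and let the agents other than $j$ and $k$ be truthful. Then $k$'s truthful plan for $e_k$ leads to the outcome at $(x,e)$, and his truthful plan for $e'_k$ leads to the outcome at $(x',e')$. Strategy-proofness gives both comparisons.
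\end{proof}

The \emph{window} of $\alpha$ is
\[
W(\alpha)=\{e:\min C(\alpha)<\tau(e)\le\max C(\alpha)\}.
\]
It consists of the profiles of the others at which the decision depends on where in the cell $j$'s value lies. Call $\alpha$ \emph{wide} if $\max C(\alpha)-\min C(\alpha)\ge2$.

\begin{lemma}[Queries at open nodes]\label{lem:open}
Suppose $q$ is sent to $j$ after history $\alpha$ at an open node. If $\alpha$ is wide or prices are strictly increasing, then $E(\alpha,q)\cap W(\alpha)\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $a=\min C(\alpha)$ and $b=\max C(\alpha)$, so $a<b$, and suppose the intersection is empty. The product of the other agents' cells at the node lies in $E(\alpha,q)$, so each of its elements has $\tau\le a$ or $\tau>b$. Both kinds occur because the node is open. Changing one coordinate at a time, we find two elements $e^1$ and $e^0$ that differ only in the value of some agent $k$ and satisfy $\tau(e^1)\le a$ and $\tau(e^0)>b$.

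An intermediate value of $k$ gives a profile $e'$ with $\tau(e')=b$. It lies in $W(\alpha)$ and thus outside $E(\alpha,q)$. Since $y^*(b,e')=1$ and $y^*(a,e')=0$, Lemma~\ref{lem:diverge} gives
\[
t_k(a,e^1)=t_k(b,e')=t_k(b,e^1),\qquad t_k(a,e^0)=t_k(a,e')=t_k(b,e^0).
\]
Agent $k$'s price $t_k(x,e^1)-t_k(x,e^0)$ is therefore the same for $x=a$ and $x=b$, although his thresholds differ by $b-a$. This is impossible if prices are strictly increasing. By \eqref{eq:price}, it is also impossible if $b-a\ge2$.
\end{proof}

\begin{lemma}[A fixed tree of queries]\label{lem:tree}
Each agent $j$ has a tree of histories, called \emph{regular} and rooted at the empty history, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item A regular history $\alpha$ has children exactly when it is wide and $W(\alpha)\ne\emptyset$. They are its extensions by a single query $q(\alpha)$ and each answer to that query.
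\item Suppose $j$ is queried at an open node after a regular history $\alpha$. Then either $\alpha$ has children and the query is $q(\alpha)$, or $C(\alpha)$ consists of two consecutive values.
\end{enumerate}
\end{lemma}

\begin{proof}
We build the tree from the root, maintaining $W(\alpha)\subseteq E(\alpha)$. This holds for the empty history. Suppose it holds for a wide history $\alpha$ with a nonempty window, and let $a=\min C(\alpha)$ and $b=\max C(\alpha)$. At each $e\in W(\alpha)$, agent $j$ receives another query, because $a$ and $b$ require different decisions. We claim that this query is the same for all such $e$.

Suppose first that $e,e'\in W(\alpha)$ differ only in $k$'s value and lead to different queries. By Lemma~\ref{lem:diverge}, the number $\pi=t_k(b,e)-t_k(a,e)$ is unchanged when $e'$ replaces $e$ in either term. The same lemma gives $e_k\ge\pi\ge e'_k$ for $(x,x')=(b,a)$, and $e_k\le\pi\le e'_k$ for $(x,x')=(a,b)$. Thus $e_k=e'_k$, a contradiction.

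Next, any $e\in W(\alpha)$ can be moved one unit closer to any other $e'\in W(\alpha)$ without leaving $W(\alpha)$. If the two are ordered coordinatewise, any step toward $e'$ works. Otherwise, one step toward $e'$ raises $\tau$ and another lowers it, and one of these stays in $(a,b]$ because $b-a\ge2$. This proves the claim. Let $q(\alpha)$ be the common query. Each child $\beta$ satisfies $W(\beta)\subseteq W(\alpha)\subseteq E(\alpha,q(\alpha))=E(\beta)$, so the construction continues.

For (b), if $\alpha$ is wide, Lemma~\ref{lem:open} shows that the query is also sent at some $e\in W(\alpha)$, so it equals $q(\alpha)$. Otherwise the cell, which the query splits, consists of two consecutive values.
\end{proof}

A query sent after a regular history with cell $\{a,a+1\}$ is a \emph{last query}. It identifies the recipient's value. Lemma~\ref{lem:tree}(b) and induction along a path give the following fact.
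\begin{equation}\label{eq:regular}
\parbox{0.85\textwidth}{At an open node, and at any child of an open node, each agent's history is regular or is a regular history followed by one last query and its answer.}
\end{equation}

\subsection{Credibility Leaves Few Transfers}

For a history $\alpha$ of $j$, define
\begin{align*}
G(\alpha)&=\max\{g_j(e):e\in E(\alpha),\ \tau(e)\le\min C(\alpha)\},\\
F(\alpha)&=\max\{f_j(e):e\in E(\alpha),\ \tau(e)>\max C(\alpha)\},
\end{align*}
whenever the sets are nonempty. These are the largest transfers under explanations that produce a given decision for every value in the cell.

\begin{lemma}[Transfers at settled nodes]\label{lem:settled}
Let the protocol have gain $\varepsilon$. Suppose $v$ reaches a settled node at which $j$'s history is $\alpha$. Then $t_j(v)\in[G(\alpha)-\varepsilon,G(\alpha)]$ if $y^*(v)=1$, and $t_j(v)\in[F(\alpha)-\varepsilon,F(\alpha)]$ if $y^*(v)=0$.
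\end{lemma}

\begin{proof}
Let the decision at the node be $1$; the other case is the same with $F$ in place of $G$. Write $\alpha_i$ for agent $i$'s history there. Every $v$ reaching the node has $v_{-i}\in E(\alpha_i)$ and $\tau(v_{-i})\le\min C(\alpha_i)$, so $t_i(v)\le G(\alpha_i)$.

Let the planner follow the protocol unless this node is reached. If it is, she picks for each $i$ an explanation attaining $G(\alpha_i)$ and sends him the remaining queries he would receive against it. She then provides the good and charges him $G(\alpha_i)$. Each agent sees what his explanation would produce, and no transfer falls, so the deviation is improving. It raises total transfers at $v$ by at least $G(\alpha)-t_j(v)$, which is therefore at most $\varepsilon$.
\end{proof}

For the rest of this subsection, suppose the gain is zero. An agent's transfer then depends only on the decision and on his history when the decision is settled. A last query can still carry information about the other agents, so it needs a separate bound.

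Fix a regular history $\alpha$ of $j$ with cell $\{a,a+1\}$. Let $Q(\alpha)$ be the set of queries sent after $\alpha$ at one or more open nodes. Both decisions can follow each $q\in Q(\alpha)$. Lemma~\ref{lem:settled}, applied at the terminal nodes of $(a+1,e)$ and $(a,e)$, gives numbers $g_q$ and $f_q$ such that, for all $e\in E(\alpha,q)$,
\[
g_j(e)=g_q\ \text{ if }\tau(e)\le a+1,\qquad f_j(e)=f_q\ \text{ if }\tau(e)\ge a+1.
\]
The \emph{pattern} of $q$ is the set of signs of $\tau(e)-(a+1)$ over $e\in E(\alpha,q)$. It is a subset of $\{-,0,+\}$ that contains $0$ or both other signs. If the pattern is $\{-,+\}$, then $g_q\le G(\alpha)$ and $f_q\le F(\alpha)$. Call $q$ \emph{exceptional} if it has this pattern and both inequalities are strict.

\begin{lemma}[Last queries]\label{lem:last}
Suppose the gain is zero and no query is exceptional. Over the queries $q\in Q(\alpha)$ whose pattern contains $-$, the numbers $g_q$ other than $G(\alpha)$ lie in three intervals of length $1$. Over those whose pattern contains $+$, the same holds for the numbers $f_q$ other than $F(\alpha)$.
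\end{lemma}

\begin{proof}
Let $q,q'\in Q(\alpha)$ have the same pattern. Whenever the protocol sends $q$ after $\alpha$, the planner can send $q'$ instead. The answer still identifies $v_j$, so she can complete the protocol honestly with everyone else. She then charges $j$ the amount $g_{q'}$ or $f_{q'}$, according to the decision. An element of $E(\alpha,q')$ with the same sign as $v_{-j}$ explains his observation, so this is safe. Since the gain is zero,
\begin{equation}\label{eq:swap}
g_{q'}\ge g_q\ \text{ and }\ f_{q'}\ge f_q\quad\Longrightarrow\quad g_{q'}=g_q\ \text{ and }\ f_{q'}=f_q.
\end{equation}

The patterns containing $-$ are $\{-,0\}$, $\{-,0,+\}$, and $\{-,+\}$. For the first two, \eqref{eq:price} gives $a\le g_q-f_q\le a+1$. Within either pattern, $g_{q'}>g_q+1$ would imply $f_{q'}>f_q$, contrary to \eqref{eq:swap}. Each therefore contributes one interval of length $1$. For the third pattern, $g_q=G(\alpha)$ or $f_q=F(\alpha)$, and by \eqref{eq:swap} the queries with $f_q=F(\alpha)$ share one value of $g_q$. Exchanging the roles of the two decisions proves the second statement.
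\end{proof}

Let
\[
r=\lfloor\log_2(D+1)\rfloor+5,
\]
and call a set of numbers \emph{$\lambda$-thin} if it is covered by $r$ intervals of length $\lambda$.

\begin{definition}[Few transfers]\label{def:few}
A protocol has \emph{few transfers at width $\lambda$} if the following hold for each agent $j$.
\begin{enumerate}[label=(\alph*)]
\item For every regular history $\beta$, the sets
\[
\{g_j(e):e\in E(\beta),\ \tau(e)\le\min C(\beta)\},\qquad\{f_j(e):e\in E(\beta),\ \tau(e)>\max C(\beta)\}
\]
are $\lambda$-thin.
\item There is a \emph{switching point} $s_j\in\{1,\ldots,K+1\}$ such that $\{g_j(e):\tau(e)<s_j\}$ and $\{f_j(e):\tau(e)>s_j\}$ are $\lambda$-thin.
\end{enumerate}
\end{definition}

\begin{lemma}[A short branch]\label{lem:few}
A protocol with gain zero and no exceptional query has few transfers at width $1$.
\end{lemma}

\begin{proof}
Let $I=\{0,\ldots,c-1\}$ if $c\le K$, let $I=\{c-(n-1)K,\ldots,K\}$ if $c>(n-1)K$, and let $I=V$ otherwise. Then $|I|\le D+1$. Every threshold lies between $c-(n-1)K$ and $c$, so a history with a nonempty window has a cell that meets $I$.

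Starting from a regular history $\beta$ of $j$, move repeatedly to a child whose cell contains the fewest elements of $I$, until a leaf $\omega$ is reached. Each step at least halves that number, which is positive before $\omega$. The branch from $\beta$ to $\omega$ thus contains at most $\lfloor\log_2(D+1)\rfloor+2=r-3$ histories. We claim that
\begin{equation}\label{eq:leaf}
\{g_j(e):e\in E(\beta),\ \tau(e)\le\min C(\omega)\},\quad\{f_j(e):e\in E(\beta),\ \tau(e)>\max C(\omega)\}
\end{equation}
are $1$-thin.

Take $e$ as in the first set and $x\in C(\omega)$, so that $g_j(e)=t_j(x,e)$. On the path of $(x,e)$, consider the first settled node at which $j$'s history is $\beta$ or extends it. Any query he received after $\beta$ and before this node was sent at an open node. By Lemma~\ref{lem:tree}(b), his history there is either some $\alpha$ on the chosen branch, or $\omega$ followed by a last query $q\in Q(\omega)$ and its answer. In the first case, $g_j(e)=G(\alpha)$ by Lemma~\ref{lem:settled}. In the second, the pattern of $q$ contains $-$, so by Lemma~\ref{lem:last} the number $g_j(e)=g_q$ equals $G(\omega)$ or lies in one of three further intervals. The second set is handled in the same way, with $F$ in place of $G$.

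Part (a) of Definition~\ref{def:few} follows because $C(\omega)\subseteq C(\beta)$. For part (b), let $\beta$ be the empty history and set $s_j=\min C(\omega)+1$. If $\tau(e)<s_j$, then $\tau(e)\le\min C(\omega)$. If $\tau(e)>s_j$, then $\tau(e)>\max C(\omega)$, because the leaf $\omega$ either is not wide or has an empty window.
\end{proof}

\subsection{Two Agents on the Same Side}

Suppose an agent's threshold is above his switching point, so that his transfer without the good lies in a thin set. If the planner establishes that his value is well above that threshold, his transfer with the good lies in a thin set too. By \eqref{eq:price}, both can happen at only a few thresholds. The next lemma finds many profiles at which they must happen to one of two agents.

\begin{lemma}[Counting thresholds]\label{lem:count}
If a protocol has few transfers at width $\lambda$, then $D\le24(\lambda+1)r^2+8$.
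\end{lemma}

\begin{proof}
Let $M=\lfloor(D-3)/6\rfloor$, so $D\le6M+8$. We may assume $M\ge1$, and it suffices to show $M\le4(\lambda+1)r^2$. Since $4M+1\le K$ and $6M+3\le c\le nK-6M$, there is $u\in V^n$ with
\[
\sum_iu_i=c,\qquad 2M+1\le u_i\le K-2M\quad\text{for }i=1,2,3.
\]
Among agents $1,2,3$, either two satisfy $s_i\le u_i$ or two satisfy $s_i>u_i$. Call these two $i$ and $j$, and call the third $k$. All remaining agents keep their values in $u$.

\emph{Case 1: $s_i\le u_i$ and $s_j\le u_j$.} Consider the $M^2$ profiles with
\[
v_k=u_k-2M-1,\qquad u_i+M<v_i\le u_i+2M,\qquad u_j+M<v_j\le u_j+2M.
\]
The good is provided at each. As $v_i$ varies, $j$'s threshold takes each of the values $u_j+1,\ldots,u_j+M$ once. All of them exceed $s_j$.

At the first settled node on the path of such a profile, the minima of the cells sum to at least $c$. The minima for $i$ and $j$ therefore sum to at least $u_i+u_j+2M+1$. Hence $j$'s minimum exceeds $u_j+M$ or $i$'s exceeds $u_i+M$. Assign the profile to an agent for whom this is true.

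Fix $v_j$ and consider the profiles assigned to $j$. By \eqref{eq:regular}, at each of them he has passed through a regular history whose cell has minimum at least $u_j+M$. Let $\beta$ be the first such history on the branch of $v_j$ in his tree. It does not depend on $v_i$. Each assigned profile has $v_{-j}\in E(\beta)$ and $\tau(v_{-j})\le\min C(\beta)$. By Definition~\ref{def:few}, the numbers $g_j(v_{-j})$ form a $\lambda$-thin set, and so do the numbers $f_j(v_{-j})$.

Each of the $r^2$ pairs of covering intervals confines the price to an interval of length $2\lambda$. By \eqref{eq:price}, it confines the threshold to at most $2\lambda+2$ integers. Thus at most $(2\lambda+2)r^2$ profiles with this $v_j$ are assigned to $j$. The same bound holds with $i$ and $j$ exchanged, so
\begin{equation}\label{eq:count}
M^2\le2M(2\lambda+2)r^2.
\end{equation}

\emph{Case 2: $s_i>u_i$ and $s_j>u_j$.} Consider instead the profiles with
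\[
v_k=u_k+2M,\qquad u_i-2M\le v_i<u_i-M,\qquad u_j-2M\le v_j<u_j-M.
\]
The good is not provided, and $j$'s threshold runs through $u_j-M+1,\ldots,u_j$, all below $s_j$. At the first settled node, the maxima of the cells of $i$ and $j$ sum to at most $u_i+u_j-2M-1$. Assign the profile to $j$ if his maximum is below $u_j-M$. Otherwise $i$'s maximum is below $u_i-M$, and we assign it to $i$.

For fixed $v_j$, each profile assigned to $j$ passes through the first regular history $\beta$ on the branch of $v_j$ with $\max C(\beta)\le u_j-M$, and it has $\tau(v_{-j})>\max C(\beta)$. Definition~\ref{def:few}(a) now covers the numbers $f_j(v_{-j})$, and Definition~\ref{def:few}(b) covers the numbers $g_j(v_{-j})$. Counting as in Case~1 gives \eqref{eq:count} again.
\end{proof}

\subsection{Excluding Exceptional Queries}

The answer to an exceptional query never affects the decision, and postponing the query would raise its recipient's transfer. The only reason not to postpone it is that the other agents' transfers may depend on the answer.

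\begin{lemma}[No exceptional queries]\label{lem:exceptional}
A protocol with gain zero has no exceptional query if $n=3$, if it satisfies the condition in Theorem~\ref{thm:many}(i) or (ii), or if it is credible under an independent prior with full support.
\end{lemma}

\begin{proof}
If prices are strictly increasing, Lemma~\ref{lem:open} puts $0$ in every pattern, so no query is exceptional. For the other cases, suppose $q\in Q(\alpha)$ is exceptional for $j$, where $C(\alpha)=\{a,a+1\}$. Every node at which $q$ is sent after $\alpha$ is open: at a settled one, Lemma~\ref{lem:settled} would give $g_q=G(\alpha)$ or $f_q=F(\alpha)$.

Fix such a node and some $x\in\{a,a+1\}$. On reaching the node, the planner can withhold $q$ and complete the protocol with the other agents as if $j$'s value were $x$. Their values $e$ lie in $E(\alpha,q)$, so $\tau(e)\ne a+1$ and the resulting decision is efficient. Each $k\ne j$ sees what he would see at $(x,e)$ and pays $t_k(x,e)$. The planner then finishes with $j$ using an explanation that attains $G(\alpha)$ or $F(\alpha)$, according to the decision. This deviation is safe, and it strictly raises $j$'s transfer at every profile reaching the node.

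\emph{Independent priors.} The profiles reaching the node form a product set, so $v_j$ and $e$ remain independent conditional on reaching it. Choose $x$ to maximize the conditional expectation of $\sum_{k\ne j}t_k(x,e)$. Expected revenue from the others does not fall, and revenue from $j$ rises. This contradicts credibility under the prior.

\emph{An agent whose transfer depends on the answer.} In the remaining cases, gain zero implies that the deviation is not improving. Hence
\begin{equation}\label{eq:depends}
t_k(a,e)\ne t_k(a+1,e)\quad\text{for some }k\ne j\text{ and }e\in E(\alpha,q).
\end{equation}
Let $e^w$ be $e$ with $k$'s value replaced by $w$. Suppose $\tau(e)\le a$. If some $e^w$ with $\tau(e^w)\le a+1$ lay outside $E(\alpha,q)$, Lemma~\ref{lem:diverge} would make both sides of \eqref{eq:depends} equal to $t_k(a+1,e^w)$. So all such $e^w$ lie in $E(\alpha,q)$, and none has threshold $a+1$. Since $\tau(e^w)$ moves in unit steps, every $w\in V$ satisfies $\tau(e^w)\le a$ and $e^w\in E(\alpha,q)$. If instead $\tau(e)\ge a+2$, the same argument with $t_k(a,e^w)$ shows that every $w\in V$ satisfies $\tau(e^w)\ge a+2$ and $e^w\in E(\alpha,q)$.

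In either case, $k$ cannot affect the decision at $(a,e)$ or at $(a+1,e)$, and the two decisions agree. The condition in Theorem~\ref{thm:many}(ii) then contradicts \eqref{eq:depends}.

\emph{Three agents.} Let $l$ be the third agent and $z=e_l$, and write $e^w=(w,z)$. For each $w\in V$, query $q$ is sent after $\alpha$ at some open node on the path of $(a,e^w)$. Let $Z_w$ be $l$'s cell at that node, so $\{w\}\times Z_w\subseteq E(\alpha,q)$. By \eqref{eq:regular}, each $Z_w$ is $\{z\}$ or the cell of a regular history on the branch of $z$. These sets are nested. The smallest of them, $Z$, therefore satisfies
\[
V\times Z\subseteq E(\alpha,q).
\]
Since $Z$ is $l$'s cell at one of these open nodes, $V\times Z$ contains a profile with $\tau\le a+1$ and a profile with $\tau\ge a+1$. The sums $w+z'$ over $V\times Z$ form an interval of integers, because any two elements of $Z$ differ by at most $K$. Hence some element of $E(\alpha,q)$ has $\tau=a+1$, contradicting the pattern $\{-,+\}$.
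\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:many}]
A counterexample to any of the statements has gain zero. By Lemma~\ref{lem:exceptional}, it has no exceptional query. Lemmas~\ref{lem:few} and~\ref{lem:count} then give
\[
D\le48\bigl(\log_2(D+1)+5\bigr)^2+8.
\]
At $D=18{,}000$ the right side is below $17{,}600$, and from there on its derivative is less than $1$. The inequality thus fails for every $D\ge18{,}000$.
\end{proof}

\section{How Much Can the Planner Gain?}\label{sec:size}

On a fine grid, an overcharge of one unit would matter little. Under Groves transfers, the available overcharge is much larger.

\begin{proposition}[A nearly linear gain]\label{prop:size}
For $n\ge3$, every efficient strategy-proof protocol with strictly increasing prices has gain at least
\[
\frac{D-8}{96\,r^2}-\frac12 .
\]
\end{proposition}

\begin{proof}
Let $\varepsilon$ be the gain. Lemmas~\ref{lem:diverge}--\ref{lem:settled} and~\ref{lem:count} do not assume $\varepsilon=0$. We show that the protocol has few transfers at width $1+4\varepsilon$. Lemma~\ref{lem:count} then gives $D\le(48+96\varepsilon)r^2+8$, as required.

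Fix a regular history $\alpha$ of $j$ with cell $\{a,a+1\}$, and define $Q(\alpha)$ and patterns as before. For $q\in Q(\alpha)$, let $g_q$ be the largest $g_j(e)$ over $e\in E(\alpha,q)$ with $\tau(e)\le a+1$. Let $f_q$ be the largest $f_j(e)$ over those with $\tau(e)\ge a+1$. By Lemma~\ref{lem:settled} at terminal nodes, all these transfers are within $\varepsilon$ of their respective maxima. Lemma~\ref{lem:open} puts $0$ in the pattern of $q$, so \eqref{eq:price} gives
\[
a-\varepsilon\le g_q-f_q\le a+1+\varepsilon .
\]

Suppose $q$ and $q'$ have the same pattern and one of $g_{q'}-g_q$ and $f_{q'}-f_q$ exceeds $1+3\varepsilon$. Then the other exceeds $\varepsilon$. Let the planner replace $q$ by $q'$ as in Lemma~\ref{lem:last}, and charge $j$ according to any explanation in $E(\alpha,q')$ that fits his value and the decision. He pays at least $g_{q'}-\varepsilon$ or $f_{q'}-\varepsilon$. This deviation is improving and raises revenue by more than $\varepsilon$ at some profile, a contradiction.

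For each pattern and decision, $j$'s transfers therefore lie in one interval of length $1+4\varepsilon$. Now follow the proof of Lemma~\ref{lem:few}. In each set in \eqref{eq:leaf}, every history on the short branch contributes one interval of length $\varepsilon$, by Lemma~\ref{lem:settled}. The last queries contribute at most two intervals of length $1+4\varepsilon$. Both sets are thus $(1+4\varepsilon)$-thin, and Definition~\ref{def:few} follows as before.
\end{proof}

If $c/K$ stays bounded away from $0$ and $n$, then $D$ is proportional to $K$. The planner can then add at least a constant multiple of $K/(\log K)^2$ to her revenue at some profile, at no cost elsewhere.

\section{Auctions with Complementary Goods}\label{sec:auction}

The same decision problem arises in package auctions. A seller has $n-1$ objects. Each of $n-1$ \emph{local} bidders wants a different object, and one \emph{global} bidder values only the full set. All values lie in $V$. The efficient rule gives each local bidder his object if their values sum to at least the global bidder's, and otherwise gives everything to the global bidder. Each bidder observes his own history, allocation, and payment, and the seller maximizes revenue.

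\begin{corollary}[Local and global bidders]\label{cor:auction}
Let $K\ge18{,}000$. With two local bidders, no strategy-proof protocol implementing the efficient rule is prior-free credible. With more local bidders, the same holds for every such protocol that charges Vickrey payments.
\end{corollary}

\begin{proof}
Let $y=1$ when the local bidders win, so that each bidder's allocation reveals $y$. If the global bidder has value $w$ and pays $p$, set $v_n=K-w$ and $t_n=p+Ky$. His utility is $w(1-y)-p=w+v_ny-t_n$, and the efficient rule is $y^*$ with $c=K$. Hence $D=K$. The seller's revenue $\sum_it_i-Ky$ is a payoff of the form in Section~\ref{sec:model}. Theorem~\ref{thm:three} gives the first claim. Under Vickrey payments every price equals the corresponding threshold, so Theorem~\ref{thm:many}(i) gives the second.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A public decision between two agents can be made credible by treating it as a contest. The planner learns the loser's value, which sets the price, and stops before she learns the winner's. With three agents, two are on the same side, and each one's price depends on the value that the other needs to keep hidden. Strategy-proofness leaves the designer too little freedom in her questions to get around this conflict.

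One case of prior-free credibility on fine grids is not settled here. With four or more agents, our results leave room for a protocol that has both of the following features: it charges the same price at some adjacent thresholds, and it varies the transfers of agents who cannot affect the decision. By Theorem~\ref{thm:many}, such a protocol could not be a Groves mechanism and could not be credible under an independent prior with full support. We also leave open the smallest grid on which the impossibility holds, and whether it survives when strategy-proofness is weakened to ex post incentive compatibility.

\appendix
\section*{Appendix: Removing Uninformative Queries}

We justify the normalization in Section~\ref{sec:model}, which is a form of the pruning in \citet{Li2017} and \citet{AkbarpourLi2020}. Start from an efficient strategy-proof protocol and delete every node that no profile reaches under truthful plans. The answers remaining at a node are those given by some value in the recipient's cell, so they depend only on his history and the query. Every plan in the smaller tree extends to a plan in the original tree, and strategy-proofness is preserved. The observations generated by truthful plans are unchanged, and so are the safe deviations.

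A query now fails to split its recipient's cell exactly when it has a single answer. Contract all such nodes. Add to the text of each remaining query the contracted queries that its recipient would have received since his previous remaining query. Each agent faces the same choices with the same information. Efficiency, strategy-proofness, and transfers are therefore unchanged.

A safe deviation from the new protocol yields a safe deviation from the original one with the same outcomes. The planner sends the added queries separately, and at the end she sends each agent any uninformative queries that follow his last informative one under his explanation. Hence the gain of the original protocol is at least that of the new one, and credibility of the original protocol, in either sense, implies credibility of the new one.

\end{document}
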